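\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\Res}{Res}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bl}{{\boldsymbol\lambda}}

\begin{document}

\title{A short proof of Clerc's residue theorem for conformally invariant trilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generic conformally invariant trilinear forms on the sphere have four families of planes of poles. Along three of them, J.-L. Clerc identified the residues with singular invariant forms built from the conformal powers of the Laplacian. We give a short self-contained proof. The generic form is written as a sum of three double Mellin transforms, only one of which contributes to a given residue. The continuation of the singular forms, the location of their poles and their invariance are read off from this formula.
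\medskip

Nous donnons une preuve courte et autonome du th\'eor\`eme de J.-L. Clerc sur les r\'esidus des formes trilin\'eaires conform\'ement invariantes sur la sph\`ere. La forme g\'en\'erique s'\'ecrit comme somme de trois transform\'ees de Mellin doubles, dont une seule contribue au r\'esidu consid\'er\'e.
\end{abstract}

\noindent{\footnotesize 2020 Mathematics Subject Classification: 22E45, 43A85}

\section*{Introduction}

Let $S$ be the unit sphere of $\mathbb R^n$, with its conformal group $G=SO_0(1,n)$. Clerc and \O rsted \cite{co} attached to three spherical principal series representations of $G$ an invariant trilinear form $\mathcal K_\ba$, meromorphic in $\ba\in\mathbb C^3$. Clerc then introduced singular forms $\mathcal T_k$, $k\in\mathbb N$, depending on two parameters. He proved that they continue meromorphically with a single family of lines of poles, that they are invariant, and that they are residues of $\mathcal K_\ba$ (\cite[Theorems 4.1 and 5.1]{c}, see also \cite{bc2}). The aim of this note is a simpler proof of these three statements.

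In \cite{c} each statement has its own proof. The distribution $|x-y|^s$ is first continued on $S$ and on $S\times S$, also for test functions of finite smoothness. The invariance comes from the Knapp--Stein operators, the covariance of their residues and a computation with conformal factors. The poles are located by expanding the derivatives of the kernel. Finally the residue is computed, the continuation of $\mathcal K_\ba$ being taken from \cite{co}, where it rests on a general existence theorem for complex powers. The later articles \cite{c1,c2} quote these results, and we know of no other proof.

Here a single continuation is performed, that of $\mathcal K_\ba$, in the form
\[
\mathcal K_\ba=\Gamma(s_0)\big(\Gamma(s_1)\,\mathcal E^1_\ba+\Gamma(s_2)\,\mathcal E^2_\ba+\Gamma(s_3)\,\mathcal E^3_\ba\big),
\]
where the $s_j$ are affine functions of $\ba$ and the $\mathcal E^j_\ba$ are entire. The residue at $s_3=-k$ is then visibly $\Gamma(s_0)$ times an entire family, and it inherits the invariance of $\mathcal K_\ba$. It only remains to recognize it as a multiple of $\mathcal T_k$ on some open set of parameters, which takes an integration by parts and an approximate identity. No intertwining operator, no covariance of a differential operator and no separate study of $\mathcal T_k$ is needed. The continuation theorem of \cite{co} is obtained on the way.

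The tools are known ones. Polar coordinates around the diagonal, in which the three singular sets of the kernel become disjoint, are used in \cite{co} to study convergence. Beckmann and Clerc \cite[sections 2 and 3]{bc1} combine them with a parity argument to treat the fourth family of poles, and there they also deduce the invariance of the residues from that of the generic form. This is the closest antecedent of our argument. Nested radial variables belong to the sector method for Feynman integrals (see \cite{sp}, and \cite{bbk} in position space). The Bernstein--Sato identity \eqref{bern}, which we reprove, is the one used in \cite{c}. What we add is the observation that keeping the three terms apart makes the rest of the original proof unnecessary.

Section 1 fixes the notation. The sum formula is proved in section 2. In section 3 the form $\mathcal T_k$ is obtained as a limit, and the theorem follows in section 4.

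\section{The geometric setting}

Let $n\geq 2$, $\rho=\frac{n-1}{2}$ and $\mathbb N=\{0,1,2,\dots\}$. Denote by $d\sigma$ the Euclidean measure on $S$ and by $\Delta$ the (nonpositive) Laplacian of $S$. The action of $g\in G$ on $S$ and its conformal factor $\kappa>0$ are defined by $g\cdot(1,x)=\kappa(g,x)^{-1}(1,g(x))$. As the Lorentz product of $(1,x)$ and $(1,y)$ is $\frac12|x-y|^2$,
\begin{equation}\label{cov}
|g(x)-g(y)|^2=\kappa(g,x)\kappa(g,y)|x-y|^2,\qquad d\sigma(g(x))=\kappa(g,x)^{2\rho}d\sigma(x).
\end{equation}
Likewise, the inverse stereographic projection $c$, from $E=\mathbb R^{n-1}$ onto the complement of a point in $S$, satisfies
\begin{equation}\label{stereo}
|c(\xi)-c(\eta)|^2=w(\xi)w(\eta)|\xi-\eta|^2,\qquad d\sigma(c(\xi))=w(\xi)^{2\rho}d\xi,
\end{equation}
with $w(\xi)=2/(1+|\xi|^2)$. The spherical principal series acts on $\mathcal C^\infty(S)$ by
\[
\pi_\lambda(g)f\,(g(x))=\kappa(g,x)^{-\rho-\lambda}f(x),\qquad\lambda\in\mathbb C.
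\]

Let $X=S\times S\times S$, with the product measure $dx$. A distribution on $X$ gives a continuous trilinear form on $\mathcal C^\infty(S)$ by evaluation at $f_1\otimes f_2\otimes f_3$. We call a family of distributions \emph{holomorphic} if its value on each test function is holomorphic and if, locally uniformly in the parameter, it is bounded by some $\mathcal C^m$ norm. Its value on a holomorphic family of test functions is then holomorphic too.

To $\ba=(\alpha_1,\alpha_2,\alpha_3)\in\mathbb C^3$ associate
\begin{equation}\label{param}
\bl=(\lambda_1,\lambda_2,\lambda_3)=\Big(\frac{\alpha_2+\alpha_3}2,\frac{\alpha_3+\alpha_1}2,\frac{\alpha_1+\alpha_2}2\Big),
\end{equation}
and let $\pi_\bl=\pi_{\lambda_1}\otimes\pi_{\lambda_2}\otimes\pi_{\lambda_3}$ act on $\mathcal C^\infty(X)$. When $\Re\alpha_j>\rho$ for all $j$, the generic form is given by a continuous kernel:
\[
\mathcal K_\ba(f)=\int_X f(x_1,x_2,x_3)\,|x_2-x_3|^{\alpha_1-\rho}|x_3-x_1|^{\alpha_2-\rho}|x_1-x_2|^{\alpha_3-\rho}\,dx .
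\]
It satisfies
\begin{equation}\label{inv}
\mathcal K_\ba(\pi_\bl(g)f)=\mathcal K_\ba(f),\qquad g\in G.
\end{equation}
Indeed, by \eqref{cov} the substitution $x_j\mapsto g(x_j)$ produces $\kappa(g,x_1)$ to the power $-(\rho+\lambda_1)+\frac{\alpha_2-\rho}2+\frac{\alpha_3-\rho}2+2\rho=0$, and similarly for $x_2$ and $x_3$.

\section{The meromorphic continuation of $\mathcal K_\ba$ as a sum of three terms}

Set
\[
s_0=\frac{\alpha_1+\alpha_2+\alpha_3+\rho}{2},\qquad s_j=\frac{\alpha_j+\rho}2\quad(j=1,2,3).
\]

\begin{proposition}\label{sumprop}
There are families $\mathcal E^1_\ba,\mathcal E^2_\ba,\mathcal E^3_\ba$ of distributions on $X$, holomorphic on all of $\mathbb C^3$, such that
\begin{equation}\label{sum}
\mathcal K_\ba=\Gamma(s_0)\sum_{j=1}^3\Gamma(s_j)\,\mathcal E^j_\ba
\end{equation}
whenever $\Re\alpha_1,\Re\alpha_2,\Re\alpha_3>\rho$.
\end{proposition}

\begin{proof}
The open sets $(S\setminus\{q\})^3$, $q\in S$, cover $X$. After a fixed finite partition of unity, we may assume that $f$ is supported in a fixed compact subset of one of them. By \eqref{stereo},
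\begin{equation}\label{flat}
\mathcal K_\ba(f)=\int_{E^3}\varphi_\ba\;\ell_1^{\,\alpha_1-\rho}\,\ell_2^{\,\alpha_2-\rho}\,\ell_3^{\,\alpha_3-\rho}\,d\xi_1\,d\xi_2\,d\xi_3 .
\end{equation}
Here $\ell_j$ is the length of the side opposite to $\xi_j$ in the triangle $(\xi_1,\xi_2,\xi_3)$, and $\varphi_\ba=f(c(\xi_1),c(\xi_2),c(\xi_3))\prod_jw(\xi_j)^{\rho+\lambda_j}$ is smooth, has fixed compact support and is entire in $\ba$.

Triangles not reduced to a point, taken modulo translations and multiplication by nonzero real numbers, form the projective space of $E^3/\mathrm{diag}(E)$. Such a triangle has \emph{at most one} side of length $0$. So this compact manifold is covered by the three open sets
\[
U_j=\{\ell_i\neq0\text{ for both indices }i\neq j\}.
\]
Choose a smooth partition of unity $\chi_1+\chi_2+\chi_3=1$ subordinate to this cover, and insert it in \eqref{flat}. By symmetry it suffices to treat the term containing $\chi_3$.

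Let $\Sigma$ be the unit sphere of $E$, and substitute
\[
(\xi_1,\xi_2,\xi_3)=(\xi+rt\theta,\ \xi,\ \xi+r\omega),\qquad r,t>0,\quad\theta,\omega\in\Sigma .
\]
Then $(\ell_1,\ell_2,\ell_3)=(r,\,r|\omega-t\theta|,\,rt)$ and the measure is $r^{4\rho-1}t^{2\rho-1}dr\,dt\,d\xi\,d\theta\,d\omega$. The term becomes
\begin{equation}\label{mellin}
\int_0^\infty\!\!\int_0^\infty r^{2s_0-1}\,t^{2s_3-1}\,\Phi_\ba(r,t)\,dr\,dt,
\end{equation}
where, for all $(r,t)\in\mathbb R^2$, we put
\[
\Phi_\ba(r,t)=\int_{E\times\Sigma\times\Sigma}\!\!\chi_3(t\theta,0,\omega)\,|\omega-t\theta|^{\alpha_2-\rho}\,\varphi_\ba(\xi+rt\theta,\xi,\xi+r\omega)\,d\xi\,d\theta\,d\omega .
\]
On the support of $\chi_3$, which is compact in $U_3$, the ratio $\ell_3/\ell_1=|t|$ is bounded and the ratio $\ell_2/\ell_1=|\omega-t\theta|$ stays away from $0$. On the support of $\varphi_\ba$, both $\xi$ and $r$ are bounded. Hence $\Phi_\ba$ is smooth on $\mathbb R^2$, has fixed compact support and is entire in $\ba$. It is even in $t$ (change $\theta$ to $-\theta$) and even in $r$ (change $(\theta,\omega)$ to $(-\theta,-\omega)$).

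The operator $Dh(r)=-h'(r)/2r$ preserves the even functions in $\mathcal C_c^\infty(\mathbb R)$, since $Dh(r)=-\frac12\int_0^1h''(\tau r)\,d\tau$ for such $h$. For $\Re s>0$, an integration by parts gives
\[
\frac1{\Gamma(s)}\int_0^\infty r^{2s-1}h(r)\,dr=\frac1{\Gamma(s+1)}\int_0^\infty r^{2s+1}Dh(r)\,dr .
\]
Apply this $N$ times in each variable. The quotient of \eqref{mellin} by $\Gamma(s_0)\Gamma(s_3)$ equals
\[
\frac{1}{\Gamma(s_0+N)\Gamma(s_3+N)}\int_0^\infty\!\!\int_0^\infty r^{2s_0+2N-1}\,t^{2s_3+2N-1}\,D_r^ND_t^N\Phi_\ba(r,t)\,dr\,dt .
\]
This is holomorphic on $\{\ba:\Re s_0>-N,\ \Re s_3>-N\}$, where it is bounded locally uniformly by a constant times $\|f\|_{\mathcal C^{4N}}$. As $N$ is arbitrary, the quotient extends to an entire family $\mathcal E^3_\ba$.
\end{proof}

Formula \eqref{sum} continues $\mathcal K_\ba$ meromorphically to $\mathbb C^3$. Since $\pi_\bl(g)f$ is entire in $\ba$, the identity \eqref{inv} persists wherever none of $s_0,s_1,s_2,s_3$ lies in $-\mathbb N$.

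\section{The singular forms as limits of generic forms}

Fix $k\in\mathbb N$, and let
\[
\Delta_k=\prod_{j=1}^k\big(\Delta-(\rho+j-1)(\rho-j)\big),\qquad c_k=\frac{\pi^\rho}{4^k\,k!\,\Gamma(\rho+k)} .
\]
Differential operators on $S$ will always act on the \emph{first} variable. Let $\Omega_k\subset\mathbb C^2$ be the domain $\Re\alpha_1,\Re\alpha_2>\rho+2k$. For $(\alpha_1,\alpha_2)\in\Omega_k$ and $f\in\mathcal C^\infty(X)$, the function
\[
F(x_1,x_2,x_3)=f(x_1,x_2,x_3)\,|x_2-x_3|^{\alpha_1-\rho}\,|x_3-x_1|^{\alpha_2-\rho}
\]
is of class $\mathcal C^{2k}$ on $X$. Clerc's singular form is
\begin{equation}\label{T}
\mathcal T_k(f)=\int_{S\times S}(\Delta_kF)(y,y,z)\,d\sigma(y)\,d\sigma(z).
\end{equation}
Its dependence on $(\alpha_1,\alpha_2)$ is left implicit. Write
\[
\ba(\varepsilon)=(\alpha_1,\alpha_2,-\rho-2k+2\varepsilon).
\]

\begin{proposition}\label{limit}
For $(\alpha_1,\alpha_2)\in\Omega_k$ and $f\in\mathcal C^\infty(X)$,
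\[
\lim_{\varepsilon\downarrow0}\ \varepsilon\,\mathcal K_{\ba(\varepsilon)}(f)=c_k\,\mathcal T_k(f).
\]
\end{proposition}

\begin{proof}
As a function of $x\in S$, $u=|x-y|^2=2-2\langle x,y\rangle$ satisfies $\Delta u=2\rho(2-u)$ and $|\nabla u|^2=u(4-u)$. By the chain rule, for $x\neq y$,
\begin{equation}\label{bern}
\big(\Delta+p(p+2\rho-1)\big)u^p=4p(p+\rho-1)\,u^{p-1}.
\end{equation}
Taking successively $p=\varepsilon-\rho-j+1$ for $j=1,\dots,k$, we get $P_\varepsilon u^{\varepsilon-\rho}=b(\varepsilon)\,u^{\varepsilon-\rho-k}$, where
\[
P_\varepsilon=\prod_{j=1}^k\big(\Delta-(\rho+j-1-\varepsilon)(\rho-j+\varepsilon)\big),\quad
b(\varepsilon)=\prod_{j=1}^k4(\rho+j-1-\varepsilon)(j-\varepsilon).
\]
For $\Re\varepsilon>\rho+k$ the function $u^{\varepsilon-\rho}$ is of class $\mathcal C^{2k}$, and Green's formula in $x_1$ yields
\begin{equation}\label{green}
b(\varepsilon)\,\mathcal K_{\ba(\varepsilon)}(f)=\int_X|x_1-x_2|^{2\varepsilon-2\rho}\,P_\varepsilon F(x_1,x_2,x_3)\,dx .
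\end{equation}
The left side is meromorphic in $\varepsilon$ by \eqref{sum}. The right side is holomorphic for $\Re\varepsilon>0$, because $P_\varepsilon F$ is a polynomial in $\varepsilon$ with continuous coefficients. So \eqref{green} holds for $\Re\varepsilon>0$.

In polar coordinates around $y$, Euler's beta integral gives
\begin{equation}\label{mass}
\begin{split}
m(\varepsilon):=\int_S|x-y|^{2\varepsilon-2\rho}d\sigma(x)
&=\frac{2\pi^\rho}{\Gamma(\rho)}\int_0^\pi\big(2\sin\tfrac\phi2\big)^{2\varepsilon-2\rho}(\sin\phi)^{2\rho-1}d\phi\\
&=\frac{4^\varepsilon\pi^\rho\,\Gamma(\varepsilon)}{\Gamma(\rho+\varepsilon)} .
\end{split}
\end{equation}
As $\varepsilon\downarrow0$, the mass of the positive kernel $\varepsilon|x-y|^{2\varepsilon-2\rho}$ thus tends to $\pi^\rho/\Gamma(\rho)$, while the kernel tends to $0$ uniformly on $|x-y|\geq\delta$ for each $\delta>0$. Up to the factor $\pi^\rho/\Gamma(\rho)$, it is an approximate identity. Moreover $P_\varepsilon F$ tends uniformly to the continuous function $\Delta_kF$. Hence $\varepsilon$ times the right side of \eqref{green} tends to $\frac{\pi^\rho}{\Gamma(\rho)}\mathcal T_k(f)$. It remains to divide by $b(0)=4^kk!\,\Gamma(\rho+k)/\Gamma(\rho)$.
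\end{proof}

\section{The residue along the plane $\alpha_3=-\rho-2k$}

Call $(\alpha_1,\alpha_2)$ \emph{generic} if $\ba(0)$ lies on no other plane of poles, that is, if
\[
\alpha_1,\alpha_2\notin-\rho-2\mathbb N,\qquad\alpha_1+\alpha_2\notin2k-2\mathbb N .
\]
At such a point set $\Res(\mathcal K_\ba,\ba(0))=\lim_{\varepsilon\to0}\varepsilon\,\mathcal K_{\ba(\varepsilon)}$. This normalization, made explicit in \cite[section 9]{c2}, is the one that gives the constant of \cite{c}, where $c_k\Delta_k$ is denoted by $R_k$. The residue in the variable $\alpha_3$ itself is twice as large. The planes $\alpha_1=-\rho-2k$ and $\alpha_2=-\rho-2k$ are handled by permuting the indices.

\begin{theorem}[Clerc]\label{main}
Let $k\in\mathbb N$.
\smallskip

$i)$ The family $\mathcal T_k/\Gamma(\frac{\alpha_1+\alpha_2}2-k)$ extends holomorphically from $\Omega_k$ to $\mathbb C^2$. Thus $\mathcal T_k$ is meromorphic on $\mathbb C^2$, and its only singularities are at most simple poles along the lines
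\begin{equation}\label{lines}
\alpha_1+\alpha_2=2k-2l,\qquad l\in\mathbb N .
\end{equation}

$ii)$ At every generic point, $\Res(\mathcal K_\ba,\ba(0))=c_k\,\mathcal T_k$.
\smallskip

$iii)$ At every point off the lines \eqref{lines}, $\mathcal T_k$ is invariant under $\pi_{\lambda_1}\otimes\pi_{\lambda_2}\otimes\pi_{\lambda_3}$, where $\bl$ corresponds to $(\alpha_1,\alpha_2,-\rho-2k)$ by \eqref{param}.
\end{theorem}

\begin{proof}
Let $(\alpha_1,\alpha_2)$ be generic, and evaluate \eqref{sum} at $\ba(\varepsilon)$. The factors $\Gamma(s_0)$, $\Gamma(s_1)$, $\Gamma(s_2)$ are regular at $\varepsilon=0$, and $\Gamma(s_3)=\Gamma(\varepsilon-k)$. So $\varepsilon\,\mathcal K_{\ba(\varepsilon)}$ is holomorphic at $\varepsilon=0$, and only the third term contributes to its value:
\begin{equation}\label{res}
\Res(\mathcal K_\ba,\ba(0))=\frac{(-1)^k}{k!}\,\Gamma\Big(\frac{\alpha_1+\alpha_2}2-k\Big)\,\mathcal E^3_{\ba(0)} .
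\end{equation}
All points of $\Omega_k$ are generic, and there \eqref{res} equals $c_k\mathcal T_k$ by Proposition \ref{limit}. The right side of \eqref{res} is therefore the continuation of $c_k\mathcal T_k$ to $\mathbb C^2$. This proves $i)$ and $ii)$.

Now write \eqref{inv} at $\ba(\varepsilon)$, multiply by $\varepsilon$ and let $\varepsilon\to0$. This gives $\mathcal T_k(\pi_\bl(g)f)=\mathcal T_k(f)$ at generic points. These are dense, and by $i)$ both sides are continuous off the lines \eqref{lines}. Hence $iii)$.
\end{proof}

\noindent
{\bf Remark 1.} Each line \eqref{lines} is really a pole. By \eqref{bern}, $\Delta_ku^p=\sum_{i=0}^ka_i(p)u^{p-i}$, where the $a_i$ are polynomials and $a_k\not\equiv0$. Take $f=|x_2-x_3|^{2l}$, which is a finite sum of products $f_1\otimes f_2\otimes f_3$. Then
\[
\mathcal T_k(f)=\sigma(S)\sum_{i=0}^ka_i\Big(\frac{\alpha_2-\rho}2\Big)\,m\Big(\frac{\alpha_1+\alpha_2}2+l-i\Big).
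\]
By \eqref{mass}, the term $i=k$ has a pole along $\alpha_1+\alpha_2=2k-2l$ and the other terms are regular there.
\medskip

\noindent
{\bf Remark 2.} If the results of \cite{co} are granted, as they are in \cite{c}, section 2 can be replaced by the following lines. It is proved in \cite{co} that $\mathcal K_\ba/\prod_{j=0}^3\Gamma(s_j)$ is entire. Proposition \ref{limit} then gives $\mathcal T_k(f)=\Gamma(s_0)\Gamma(s_1)\Gamma(s_2)H$, with the $s_j$ taken at $\ba(0)$ and $H$ entire on $\mathbb C^2$. The integrand in \eqref{T} is $O(|y-z|^{\Re(\alpha_1+\alpha_2)-2k-2\rho})$, so $\mathcal T_k(f)$ is holomorphic on the half-space $\Re(\alpha_1+\alpha_2)>2k$. This half-space meets every line $s_1=-l$ or $s_2=-l$, $l\in\mathbb N$. Thus $H$ vanishes on an open part of each such line, hence on the whole line, and $\Gamma(s_1)\Gamma(s_2)H$ is entire. This is $i)$, and $ii)$ and $iii)$ follow as before.
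\medskip

\noindent
{\bf Remark 3.} The covariance of $\Delta_k$, an ingredient in \cite{c}, is now a consequence. If $f_2$ and $f_3$ have disjoint supports, the integral \eqref{T} for $f=f_1\otimes f_2\otimes f_3$ is entire in $(\alpha_1,\alpha_2)$, so its invariance holds for all parameters. For $\alpha_1=\alpha_2=\rho$ we have $\bl=(-k,-k,\rho)$, and the integral is $\int_Sf_3\,d\sigma\int_Sf_2\,\Delta_kf_1\,d\sigma$. The first factor is invariant under $\pi_\rho$. So the second is invariant under $\pi_{-k}\otimes\pi_{-k}$ when $f_2$ has small support, and then for all $f_2$ by a partition of unity. As $\pi_k$ and $\pi_{-k}$ are dual by \eqref{cov}, this says that $\Delta_k\circ\pi_{-k}(g)=\pi_k(g)\circ\Delta_k$.

\end{document}
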